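\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\begin{abstract}
We consider exponential maps $\lambda e^z$ for which the orbit of $0$ tends to infinity, and ask how its speed affects Lebesgue typical orbits. We find two critical speeds. Recurrence is lost slightly above the speed $\log n$, and we locate this threshold with a sharp constant in the second-order term. Non-ergodicity is forced only above the speed $\exp\exp n$. At this second threshold we construct a map which is ergodic but not recurrent. This answers two questions of Cui, Huang and Wang.
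\end{abstract}

\title[Critical escape speeds for $\lambda\exp(z)$]{Critical escape speeds for recurrence and ergodicity of exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the behaviour of Lebesgue typical points under the maps
\[f_\lambda(z)=\lambda e^z,\quad \lambda\in\C\setminus\{0\}.\]
Put $r_n=|f_\lambda^n(0)|$ and call the parameter $\lambda$ \emph{escaping} if $r_n\to\infty$. The map $f_\lambda$ is \emph{recurrent} if every set $E$ of positive area meets $f_\lambda^n(E)$ for some $n\ge1$. A measurable set $E$ is \emph{invariant} if $f_\lambda^{-1}(E)=E$, and $f_\lambda$ is \emph{ergodic} if every invariant set is null or has a null complement.

For every escaping parameter the Julia set is the whole plane, but the measurable dynamics depends on $\lambda$. M.~Lyubich \cite{Ly} and M.~Rees \cite{Re} proved that $e^z$ is not recurrent: a typical orbit accumulates only on the orbit of $0$ and at infinity. Lyubich also showed that $e^z$ is not ergodic, which answered a question of D.~Sullivan. M.~Urba\'nski and A.~Zdunik \cite{UZ} extended the description of typical orbits to parameters for which $0$ escapes within a sector, and J.-M.~Hemke \cite{He} to those satisfying $\Re f_\lambda^n(0)\ge r_n^\delta$ for some $\delta>0$. Under each of these assumptions $r_n$ grows like a tower of exponentials of height $n$.

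In the other direction, W.~Cui and J.~Wang \cite{CW} constructed an ergodic map with an escaping parameter, as a limit of postsingularly finite maps. Recently W.~Cui, J.~Huang and J.~Wang \cite{CHW} showed that this map is recurrent, and constructed a non-recurrent map whose singular orbit makes long stops on its way to infinity. They asked two questions \cite[Questions 1 and 2]{CHW}. Which escape speed is the optimal one for non-recurrence? Can a map with an escaping parameter be ergodic without being recurrent? A related question about non-ergodicity was posed by W.~Bergweiler and L.~Rempe \cite[Question 5.12]{BR}.

We answer the two questions from \cite{CHW} and also find the optimal speed for non-ergodicity. Speeds will be measured with the generalized logarithm $\alpha\colon[0,\infty)\to[0,\infty)$ (see \cite{CO}), given by
\[\alpha(y)=y\ \text{ for }0\le y\le1,\qquad \alpha(e^y)=\alpha(y)+1\ \text{ for }y\ge0.\]
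For $c\ge0$ let
\[\psi_c(y)=\alpha^{-1}\Big(\alpha(y)-1+\frac{c}{\alpha(y)}\Big).\]
In particular $\psi_0(y)=\log y$.

\begin{thm}\label{thm1}
Let $\lambda$ be an escaping parameter.
\begin{enumerate}[(a)]
\item If $r_n\le\psi_1(n)$ for all large $n$, then $f_\lambda$ is recurrent and ergodic.
\item If $c>1$ and $r_n\ge\psi_c(n)$ for all large $n$, then $f_\lambda$ is not recurrent, and for almost every $z$ the $\omega$-limit set of $z$ consists of the orbit of $0$ and $\infty$.
\end{enumerate}
\end{thm}

Every speed $\psi_c$ occurs up to a bounded factor (see Lemma~\ref{lem:param}), so the constant $1$ is optimal in both parts.

The threshold for ergodicity lies three exponentials higher. Write $\log_k$ and $\exp_k$ for the $k$-th iterates of $\log$ and $\exp$, and let
\[\Gamma(\lambda)=\liminf_{n\to\infty}\frac{\log_4r_n}{\log_2n}.\]
The speed $r_n=\exp\exp n$ corresponds to $\Gamma=1$.

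\begin{thm}\label{thm2}\
\begin{enumerate}[(a)]
\item If $\lambda$ is escaping and $\Gamma(\lambda)>1$, then $f_\lambda$ is not ergodic. In fact, every invariant set of positive area contains two disjoint invariant sets of positive area.
\item There is an escaping $\lambda$ with $\Gamma(\lambda)=1$ such that $f_\lambda$ is ergodic and not recurrent.
\item For every $\eps>0$ there is an escaping $\lambda$ such that $f_\lambda$ is not ergodic and $\alpha(r_n)\le\alpha(\log n)+\eps$ for all large $n$.
\end{enumerate}
\end{thm}

In terms of elementary functions the theorems give the following.

\begin{cor}
Let $\lambda$ be escaping and let $a>0$. If $r_n\le(\log n)^a$ for large $n$, then $f_\lambda$ is recurrent and ergodic. If $r_n\ge n^a$ for large $n$, then $f_\lambda$ is not recurrent. If $r_n\ge\exp_3n$ for large $n$, in particular if $0$ lies in the fast escaping set, then $f_\lambda$ is neither recurrent nor ergodic.
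\end{cor}

The scheme of the proof is taken from the work of J.~Horbaczewska, R.~Opoka and \L.~Pawelec \cite{HOP}, who showed, building on \cite{PZ}, that every non-empty set of points with a common itinerary under $e^z$ has Hausdorff dimension~$1$. They cut a strip into rectangles of width one, iterate a rectangle on the far right once, and follow a rectangle on the far left along the orbit of $0$ until it detaches. An estimate for each rectangle then closes an induction. Shadowing of the orbit of $0$ is also central in \cite{Ly,Re,UZ,He}.

We apply this scheme to area instead of Hausdorff sums, and to an arbitrary escaping orbit. It turns the dynamics into an explicit Markov chain on the real line. In the scale $\alpha$, a step from the right half-plane moves the chain up by $1$, and for $r_n=\log n$ a step from the left half-plane moves it down by $1$. The two steps are equally likely, which explains Theorem~\ref{thm1}. Our test functions are of the kind used by J.~Lamperti \cite{La} for random walks with small drift. Random walk arguments of this type are familiar in interval dynamics from \cite{BKNS}.

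We do not give a criterion for recurrence when $r_n$ oscillates across the threshold of Theorem~\ref{thm1}. Nor do we classify the ergodic maps between the two thresholds, where, by Theorem~\ref{thm2}(b) and (c), ergodicity is not monotone in the speed.

\section{Definitions and notations}

Fix an escaping parameter $\lambda=e^\kappa$. The translation by $\kappa$ conjugates $f_\lambda$ to
\[f(z)=e^z+\kappa,\]
and we work with $f$. For $n\ge0$ put
\[a_n=f^n(\kappa),\qquad b_n=\Re a_n=\log r_{n+1},\qquad T_n=b_0+\dots+b_{n-1}=\log|(f^n)'(\kappa)|,\]
with $T_0=0$. Let $P=\{a_n:n\ge0\}$ and $\nu(y)=\#\{n\ge0:T_n\le y\}$. Since $b_n\to+\infty$, we have $\nu(y)=o(y)$. Fix $M\ge1$ such that $|\kappa|\le M$, $b_n\ge-M$ and $T_n\ge-M$ for all $n$. Then
\begin{equation}\label{eq:growth}
b_{n+1}\le e^{b_n}+M.
\end{equation}
The constants $C$ and those implicit in $O(\cdot)$ may depend on $\lambda$ and on the assumed speed, but never on the subsets of the plane under consideration.

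We have $\alpha'\le1$, and hence $\alpha'(y)\le1/y$ for $y\ge1$. Together with the identity $\alpha(y^2)=2+\alpha(\log_2y+\log2)$, this gives
\begin{equation}\label{eq:alpha}
y\ge e^{\alpha(y)-1}\quad(y\ge1),\qquad\quad \alpha(y^2)\le\alpha(y)+e^{3-\alpha(y)}\quad(y\ge e^e).
\end{equation}
Thus fixed powers and bounded factors change $\alpha(y)$ only by $O(e^{-\alpha(y)})$.

We call a measurable set $E\subseteq\C$ \emph{periodic} if $E+2\pi i=E$, and \emph{forward invariant} if $f(E)\subseteq E$. Invariant sets have both properties. For $x\in\R$ and a periodic set $E$ define
\[R_x=\{z:x\le\Re z\le x+1,\ 0\le\Im z\le2\pi\},\qquad u_E(x)=\frac{\area(E\cap R_x)}{2\pi}.\]
Let $\mu$ be the probability measure with density $1/(2\pi|w|^2)$ on the annulus $1\le|w|\le e$. It is the image under $\exp$ of the normalized area on $R_0$. A translation by $\zeta$ changes $\mu$ by $O(|\zeta|)$ in total variation.

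Let $\xi$ be the real part of a random point with distribution $\mu$. Integrating over vertical lines, we see that the density of $\xi$ is even and continuous, vanishes outside $[-e,e]$, is at most $1$, and is at least $1/20$ on $[-2,2]$. By the translation estimate it has bounded variation, and
\begin{equation}\label{eq:shift}
|\EE u(b+\rho\xi)-\EE u(\tilde b+\rho\xi)|\le C|b-\tilde b|/\rho
\end{equation}
for every measurable $u\colon\R\to[0,1]$, all $b,\tilde b\in\R$ and $\rho>0$.

Apart from the Koebe Distortion Theorem and the density of periodic points in the Julia set, we need the following known facts from complex dynamics. For the first sentence see A.~Eremenko and M.~Lyubich \cite{EL}. The dichotomy is due to H.~Bock \cite{Bo}; see also \cite[Section 2]{CHW}.

\begin{thm}\label{thm:known}
The Julia set of $f$ is $\C$, and the set of points whose orbits tend to $\infty$ has zero area. Moreover, one of the following holds.
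\begin{enumerate}[(i)]
\item For every set $E$ of positive area, almost every orbit visits $E$ infinitely often.
\item For almost every $z$ we have $\omega(z)\subseteq P\cup\{\infty\}$.
\end{enumerate}
\end{thm}

In case (i) the map is recurrent and ergodic. In case (ii) we call it \emph{transient}. A transient map is not recurrent, because in a closed disk disjoint from $P$ the points which never return to the disk form a set of positive area.

\section{Proof of the Main Theorems}

We first show that for a periodic forward invariant set $E$ the function $u_E$ satisfies, up to a small error, the sub-mean value inequality for a Markov chain on $\R$. Theorem~\ref{thm1} then follows by comparing densities with explicit test functions. To disprove ergodicity we find two disjoint sets which the chain is unlikely to leave. To obtain ergodicity we design a singular orbit which brings all states of the chain together at infinitely many scales.

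\subsection{Detachment time and successors}

\begin{dfn}
For $x\in\R$ the \emph{detachment time} is $n(x)=\min\{n\ge0:T_n+x\ge0\}$. We put
\[\ell(x)=T_{n(x)}+x,\qquad \rho(x)=e^{\ell(x)},\qquad t(x)=\alpha(\rho(x)),\qquad d(x)=\min_{n\ge0}|T_n+x|.\]
The \emph{successor} of $x$ is the random variable
\[x'=b_{n(x)}+\rho(x)\xi,\]
and we write $\K u(x)=\EE u(x')$.
\end{dfn}

We will see that, if $d(x)$ is large, then $f^{n(x)+1}(R_x)$ is almost a round annulus of radius $\rho(x)$ about $a_{n(x)}$. Note that $t(x)=\alpha(\ell(x))+1$. For $x\ge0$ we have $n(x)=0$, $\ell(x)=x$ and $d(x)\ge x-M$. For large $n$ the set where $n(x)=n$ is the interval
\[I_n=[-T_n,-T_{n-1})\]
of length $b_{n-1}$, and on this interval $d=\min\{\ell,b_{n-1}-\ell\}$. Also,
\begin{equation}\label{eq:local}
|y-x|<d(x)\quad\text{implies}\quad n(y)=n(x)\ \text{ and }\ \ell(y)-\ell(x)=y-x.
\end{equation}

\begin{lem}\label{lem:basic}
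For every $x\in\R$ we have
\[d(x)\le\min\{|x|,\ell(x)\},\quad n(x)\le\nu(|x|),\quad \ell(x)\le Ce^{|x|},\quad |x'|\le Ce^{\ell(x)+|x|}.\]
If $\rho=\rho(x)\ge4M$ and $0<h\le\rho$, then $x'\ge-3\rho$ and
\[\PP(x'<0)\le\frac12+\frac M\rho,\qquad \PP(d(x')\le h)\le\frac{2h\,\nu(4\rho)}{\rho}.\]
\end{lem}

\begin{proof}
The first two inequalities follow from the definitions, and the next two are clear for $x\ge0$. Let $x<0$ and $n=n(x)$, so that $T_{n-1}<|x|\le T_n$. Then
\[\ell(x)<b_{n-1}=T_n-T_{n-1}\le\ell(x)+|x|+M,\]
which with \eqref{eq:growth} bounds $|x'|$. If $n=1$, then $\ell(x)\le M$. If $n\ge2$, then $b_{n-2}=T_{n-1}-T_{n-2}\le|x|+M$, and \eqref{eq:growth} gives $\ell(x)\le Ce^{|x|}$.

For the second part, $x'\ge-M-e\rho\ge-3\rho$. The distribution of $x'$ is symmetric about a point of $[-M,\infty)$ and has density at most $1/\rho$. Finally, $d(x')\le h$ means that $|x'+T_m|\le h$ for some $m$, and then $T_m\le4\rho$.
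\end{proof}

\subsection{Technical lemmas}

The first lemma plays the role of the shadowing lemma of \cite{HOP} for an arbitrary escaping orbit.

\begin{lem}\label{lem:shadow}
There is $d_0\ge M+5$ with the following property. If $d(x)\ge d_0$, $n=n(x)$ and $|w|\le e^{x+2}$, then $|f^j(\kappa+w)-a_j|\le1$ for $0\le j<n$, and
\[f^n(\kappa+w)=a_n+(f^n)'(\kappa)\,w\,\big(1+O(e^{-d(x)})\big).\]
\end{lem}

\begin{proof}
We may assume that $n\ge1$. Since $b_j\ge1$ for large $j$, we have $\sum_{j<n}e^{T_j}\le Ce^{T_{n-1}}$. Moreover $T_{n-1}+x\le-d(x)$. Hence, if $d_0$ is large,
\[\eta:=|w|\sum_{j<n}e^{T_j}\le Ce^{-d(x)}\le\tfrac14.\]
Put $w_j=f^j(\kappa+w)-a_j$. If $|w_j|\le1$, then
\[w_{j+1}=e^{a_j}(e^{w_j}-1)=e^{a_j}w_je^{\theta_j}\quad\text{with }|\theta_j|\le|w_j|.\]
By induction on $j\le n$ we get $\sum_{i<j}|\theta_i|\le2\eta$ and $|w_j|\le2|w|e^{T_j}$. The last bound is at most $2\eta$ for $j<n$. Both claims follow.
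\end{proof}

The next lemma links the map with the chain.

\begin{lem}\label{lem:transfer}
There is $C_0$ such that for every periodic set $E$ and every $x\in\R$, with $n=n(x)$,
\[\big|u_{f^{-n-1}(E)}(x)-\K u_E(x)\big|\le C_0e^{-d(x)}.\]
\end{lem}

\begin{proof}
Put $\delta=e^{-d(x)}$ and $\rho=\rho(x)$. We may assume that $\delta$ is small. By Lemma~\ref{lem:shadow}, for $z\in R_x$,
\[f^{n+1}(z)=a_n+(f^n)'(\kappa)e^x\,g(e^{z-x}),\]
where $g$ is holomorphic and $g(w)=w(1+O(\delta))$ for $|w|\le e^2$. The coefficient in front of $g$ has modulus $\rho$. By the Cauchy estimate, $g'=1+O(\delta)$ for $|w|\le3$, so $g$ is injective there and moves points by $O(\delta)$. Therefore $g_*\mu$ and $\mu$ differ by $O(\delta)$ in total variation. Since $\mu$ is invariant under rotations,
\[u_{f^{-n-1}(E)}(x)=\mu\{w:a_n+\rho w\in E\}+O(\delta).\]
Replacing $a_n$ by $a_n+\zeta$ with $\zeta\in R_0$ changes the right-hand side by $O(1/\rho)=O(\delta)$. Now average over $\zeta\in R_0$. By periodicity, the proportion of $\zeta$ with $a_n+\rho w+\zeta\in E$ equals $u_E(b_n+\rho\Re w)$, and the integral of this against $\mu$ is $\K u_E(x)$.
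\end{proof}

If $E$ is periodic and forward invariant, then $E\subseteq f^{-n-1}(E)$, so $u=u_E$ satisfies
\begin{equation}\label{eq:sub}
u\le\K u+C_0e^{-d}.
\end{equation}
Let $\bar u_n$ be the mean value of $u$ on $I_n$. Integrating \eqref{eq:sub} we obtain, for large $n$,
\begin{equation}\label{eq:mean}
\bar u_n\le\frac1{b_{n-1}}\int_0^{b_{n-1}}\EE u(b_n+e^s\xi)\,ds+\frac{2C_0}{b_{n-1}}.
\end{equation}

In the transient case, sets of positive area almost fill some distant rectangles.

\begin{lem}\label{lem:dense}
Suppose that $f$ is transient. Then $\liminf_k\Re f^k(z)=-\infty$ for almost every $z$. If $E$ is periodic, forward invariant and of positive area, then
\[\limsup_{x\to+\infty}u_E(x)=1.\]
\end{lem}

\begin{proof}
We start with an observation. Let $z$ be a density point of a forward invariant set $E$. Suppose that along a sequence of times $k$ we have $f^k(z)\to\infty$ with $\Re f^k(z)$ bounded above. Then, for every fixed $L$, the density of $E$ in the disk $B(f^k(z),L)$ tends to $1$.

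Indeed, $\dist(f^k(z),P)\to\infty$, because $b_n\to+\infty$. So the branch of $f^{-k}$ sending $f^k(z)$ to $z$ is univalent on $B(f^k(z),2L)$, and has bounded distortion on $B(f^k(z),L)$. The images of the smaller disks shrink to $z$. Otherwise infinitely many of them would contain a fixed neighbourhood of $z$, and thus a fixed periodic point, contrary to $f^k(z)\to\infty$. The observation follows.

By Theorem~\ref{thm:known}, for almost every $z$ the set $\omega(z)\cap\C$ is a non-empty subset of $P$. Take the least $j$ with $a_j\in\omega(z)$, and times $k$ with $f^{k+1}(z)\to a_j$. Then $\Re f^k(z)$ is bounded above. A finite limit point of $f^k(z)$ would be a preimage of $a_j$ in $P\cap\omega(z)$, which is impossible because $j$ is minimal and the points $a_n$ are distinct. So the observation applies to almost every point of a forward invariant set. Taking $L$ large, we conclude that a forward invariant set contained in a right half-plane is null. This proves the first claim.

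Now let $E$ be as in the statement, and fix $L$ and $\eps$. By the first claim and the observation, there are intervals $[y-L,y+L]$ arbitrarily far to the left on which $u_E\ge1-\eps$. Since $b_n\to\infty$, we may assume that $[y-2L,y+2L]$ contains at most one of the points $-T_n$. Then $d(x)\ge L$ for one of the points $x=y\pm L$. By \eqref{eq:sub} we have $\K(1-u_E)(x)\le\eps+C_0e^{-L}$. As $\PP(1\le\xi\le2)\ge1/20$, there is a point of $[e^L-M,\infty)$ at which $1-u_E\le20(\eps+C_0e^{-L})$. Let $L\to\infty$ and $\eps\to0$.
\end{proof}

The last lemma produces invariant sets. For $A\subseteq\R$ let
\[Z(A)=\{z:\Re z<-M-1,\ \Re z\notin A+[0,1]\},\]
and let $G(A)$ be the invariant set of points whose orbits visit $Z(A)$ only finitely often.

\begin{lem}\label{lem:trap}
Let $A\subseteq\{d\ge d_0\}$ be a Borel set. Let $V\colon\R\to[0,\infty)$ be a Borel function such that $V\ge1$ outside $A$ and
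\begin{equation}\label{eq:super}
\K V+C_0e^{-d}\le V\quad\text{on }A.
\end{equation}
Then $u_{G(A)}\ge1-V$. If $V(x)<1$ for some $x$, then $f$ is transient.
\end{lem}

\begin{proof}
Let $Z_k=\bigcup_{0\le j<k}f^{-j}(Z(A))$. These sets are periodic and increase with $k$. We show by induction that $u_{Z_k}\le V$. This is trivial for $k=0$, and for every $k$ it is trivial outside $A$. Let $x\in A$, $n=n(x)$ and $z\in R_x$. Then $z\notin Z(A)$, and by Lemma~\ref{lem:shadow} the points $f(z),\dots,f^n(z)$ have real parts at least $-M-1$. Hence $Z_{k+1}\cap R_x\subseteq f^{-n-1}(Z_k)$, and Lemma~\ref{lem:transfer} gives
\[u_{Z_{k+1}}(x)\le\K u_{Z_k}(x)+C_0e^{-d(x)}\le V(x).\]
Letting $k\to\infty$ proves the first claim.

Since $|x|\ge M+5$ on $A$, the set $Z(A)$ contains a vertical strip. So if $G(A)$ has positive area, then case (i) of Theorem~\ref{thm:known} does not hold.
\end{proof}

If $\dist(A,\tilde A)>1$, then $Z(A)\cup Z(\tilde A)$ is a left half-plane. So Lemma~\ref{lem:dense} shows that, for a transient map,
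\begin{equation}\label{eq:disjoint}
\dist(A,\tilde A)>1\quad\text{implies}\quad\area\big(G(A)\cap G(\tilde A)\big)=0.
\end{equation}

\subsection{Estimates above the logarithmic speed}\label{subs:above}

Let $\Phi$ be a function with $t-1\le\Phi(t)\le t$ and $0<\Phi'(t)\le1$ for large $t$, and let $\psi=\alpha^{-1}\circ\Phi\circ\alpha$. For large $y$ the function $\psi$ is increasing and $\log y\le\psi(y)\le y$.

\begin{lem}\label{lem:level}
Suppose that $r_n\ge\psi(n)$ for large $n$. If $t=t(x)$ is large, then outside an event of probability $O(e^{-t})$ we have $d(x')\ge t(x')$ and
\[t(x')\ge\begin{cases}t+1-O(e^{-t})&\text{if }x'\ge0,\\ \Phi(t)-O(e^{-t})&\text{if }x'<0.\end{cases}\]
\end{lem}

\begin{proof}
Put $\rho=\rho(x)$ and $h=\sqrt{\log\psi(\sqrt\rho)}$. By \eqref{eq:alpha},
\[\alpha(h)=\Phi(t)-1+O(e^{-t})\quad\text{and}\quad h\ge e^{t-4}.\]
For large $n$ we have $T_n=\sum_{j=1}^n\log r_j\ge\frac n2\log\psi(n/2)$. So if $T_n\le4\rho$, then $n\le2\sqrt\rho$ or $n\le8\rho/h^2$. As $h^2\le\log\rho$, this gives $\nu(4\rho)\le9\rho/h^2$. By Lemma~\ref{lem:basic}, outside an event of probability at most $18/h+2/\sqrt\rho=O(e^{-t})$ we have $d(x')>h$ and $|x'|>\sqrt\rho$. Assume these two inequalities.

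If $x'\ge0$, then $t(x')\ge\alpha(\sqrt\rho)+1=t+1-O(e^{-t})$, and $d(x')\ge x'-M\ge t(x')$. If $x'<0$, then $\ell(x')>h$, so $t(x')\ge\alpha(h)+1$, as required. In this case also $\ell(x')\le Ce^{3\rho}$, whence $t(x')\le t+3\le h<d(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
Take $\Phi(t)=t-1+c/t$, and fix $\beta\in(0,1]$ with $\beta<c-1$. For a large $t_0$ put
\[W(t)=(t_0/t)^\beta,\qquad A=\{x:d(x)\ge t(x)\ge t_0\}.\]
Let $V(x)=W(t(x))$ on $A$ and $V=1$ elsewhere. Then $V\le1$, and $V(y)\le W(t(y))$ whenever $d(y)\ge t(y)$.

Let $x\in A$ and $t=t(x)$. Since $W$ is decreasing and $\PP(x'<0)\le\frac12+O(e^{-t})$, Lemma~\ref{lem:level} gives
\[\K V(x)+C_0e^{-d(x)}\le\tfrac12W(t+1)+\tfrac12W(\Phi(t))+O(e^{-t}).\]
By Taylor's formula,
\begin{equation}\label{eq:drift}
\tfrac12W(t+1)+\tfrac12W\big(t-1+\tfrac ct\big)-W(t)=-W(t)\Big(\frac{\beta(c-1-\beta)}{2t^2}+O(t^{-3})\Big).
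\end{equation}
The implicit constants do not depend on $t_0$, and $W(t)\ge1/t$. So \eqref{eq:super} holds if $t_0$ is large. All large positive $x$ belong to $A$ and satisfy $V(x)<1$. Hence $f$ is transient by Lemma~\ref{lem:trap}. By Lemma~\ref{lem:dense}, almost every orbit accumulates at $\kappa$, and therefore at every point of $P\cup\{\infty\}$.
\end{proof}

\subsection{Estimates below the logarithmic speed}

Here no lower bound on the speed is available, so the errors have to be measured at the place where the chain arrives.

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
Let $\Phi(t)=t-1+1/t$ and $\psi=\psi_1$. For the moment let $E$ be any periodic forward invariant set. Put $u=u_E$ and
\[U(s)=\sup\{\K u(x):x\ge0,\ t(x)\le s\}.\]
The function $U$ is non-decreasing and at most $1$. By \eqref{eq:sub},
\begin{equation}\label{eq:uU}
u(x)\le U(t(x))+Ce^{-x}\quad\text{for }x\ge0.
\end{equation}

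First we estimate the means $\bar u_n$. Put $s_n=\alpha(2\max\{b_{n-1},b_n\})+1$ and consider the integrand in \eqref{eq:mean}. If $e^s\le b_n/6$, then $b_n+e^s\xi\in[b_n/2,2b_n]$, so by \eqref{eq:uU} the integrand is at most $U(s_n)+Ce^{-b_n/2}$. Such values of $s$ fill an interval of length at most $\log b_n$. If $e^s>b_n/6$, then by \eqref{eq:shift} the integrand is at most
\[\K u(s)+Cb_ne^{-s}\le U(s_n)+Cb_ne^{-s}.\]
In both ranges the integral of the error term is bounded. Hence $\bar u_n\le U(s_n)+C/b_{n-1}$. By \eqref{eq:growth} we have $s_n\le\alpha(b_{n-1})+3$ for large $n$, so \eqref{eq:alpha} gives
\begin{equation}\label{eq:un}
\bar u_n\le U(s_n)+C_1e^{-s_n}.
\end{equation}
Fix $s_*\ge10$ such that $C_1e^{-s}\le s^{-2}$ for $s\ge s_*$. Fix $n_0$ such that \eqref{eq:un} and $s_n\ge s_*$ hold for $n\ge n_0$.

Next let $x>0$ be large, $\rho=e^x$ and $t=t(x)$. Then $|x'|\le3\rho$, and each sign of $x'$ has probability $\frac12+O(1/\rho)$. By \eqref{eq:uU}, the event $x'\ge0$ contributes to $\K u(x)$ at most
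\[\tfrac12U(\alpha(3\rho)+1)+O(1/\rho).\]
The event $1\le n(x')<n_0$ contributes $O(1/\rho)$. The remaining values of $x'$ lie in intervals $I_n$ with $n_0\le n\le\nu(3\rho)\le\rho-1$. For these $n$ we have $b_{n-1},b_n\le\log\psi(\rho)$. Thus $s_n\le\Phi(t)+O(e^{-t})$, and $I_n$ has length at most $\log\rho$. The density of $x'$ has total variation $O(1/\rho)$, so replacing it by its mean value on each $I_n$ causes a total error $O(\rho^{-1}\log\rho)$. Altogether, \eqref{eq:un} yields
\begin{equation}\label{eq:rec}
\K u(x)\le\tfrac12U(t+1+Ce^{-t})+\tfrac12\sup_{s_*\le s\le\Phi(t)+Ce^{-t}}\big(U(s)+C_1e^{-s}\big)+Ce^{-t}.
\end{equation}

For $0<\eps\le1$ and $t\ge10$ define
\[W(t)=\frac12-\frac1t+\eps\log\log t.\]
The function $W$ is increasing, and $W(s)+C_1e^{-s}$ is increasing for $s\ge s_*$. By Taylor's formula,
\[\tfrac12W(t+1)+\tfrac12W(\Phi(t))-W(t)=-\frac1{2t^3}+O(t^{-4})-\eps\Big(\frac1{2t^2(\log t)^2}+O(t^{-3})\Big).\]
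Put $S=\sup_{s\ge10}(U(s)-W(s))$. Inserting $U\le W+S$ into \eqref{eq:rec}, we find $t_0\ge10$, independent of $E$ and $\eps$, such that
\begin{equation}\label{eq:max}
\K u(x)-W(t(x))\le S-\frac1{4t(x)^3}\quad\text{whenever }x\ge0,\ t(x)\ge t_0.
\end{equation}

Suppose now that $f$ is transient. Take a wide closed vertical strip, symmetric about the imaginary axis, and remove from it the open disks of a small radius about the points of $f^{-1}(P)=P+2\pi i\Z$. Call the resulting set $F$, and let $E$ be the set of points whose orbits do not meet $F$. It is periodic and forward invariant. The set $f(F)$ is compact and disjoint from $P$, so almost every orbit eventually enters $E$. Hence $E$ has positive area. If the strip is wide enough and the radius is small enough, then $u_E\le1/10$ on any prescribed bounded interval. So we can ensure that $U(t_0)\le1/10$.

We claim that $S\le0$ for this set. Otherwise $S$ is the supremum of the positive values of $\K u(x)-W(s)$, where $x\ge0$ and $s\ge\max\{10,t(x)\}$. For such a pair we have $t(x)>t_0$, since $W>1/10$. Also $W(t(x))<1$, so $t(x)\le t_1$ for some $t_1$ depending only on $\eps$. Then \eqref{eq:max} gives $S\le S-1/(4t_1^3)$, which is absurd.

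Thus $U\le W$. Letting $\eps\to0$ we get $U\le1/2$, and by \eqref{eq:uU} we have $\limsup_{x\to+\infty}u_E(x)\le1/2$. This contradicts Lemma~\ref{lem:dense}. So case (i) of Theorem~\ref{thm:known} holds.
\end{proof}

\subsection{Estimates above the doubly exponential speed}

We will show that, for fast orbits, different scales remain different along the chain.

\begin{dfn}
Let $X$ be a large constant. A number $x$ is \emph{admissible} if $|x|\ge X$ and $d(x)\ge\sqrt{|x|}$.
\end{dfn}

All large positive numbers are admissible. If $x$ is admissible and $\rho=\rho(x)$, then $\rho\ge e^{\sqrt{|x|}}$, and in particular $\rho^{2/3}\ge2|x|$. Moreover,
\begin{equation}\label{eq:adm}
\text{every value $y$ of $x'$ with $d(y)\ge\rho^{2/3}$ is admissible and satisfies $|y|\ge2|x|$.}
\end{equation}
Indeed, $|y|\ge d(y)$, and we have $|y|\le3\rho$ if $y<0$, and $d(y)\ge y-M$ if $y\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
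By Theorem~\ref{thm1}(b), $f$ is transient. There is $\gamma>1$ such that $\log_2T_n\ge\log_3r_n\ge(\log n)^\gamma$ for large $n$. Fix $\beta\in(1/\gamma,1)$ and put $\sigma(\ell)=(\log\ell)^\beta$. Then
\begin{equation}\label{eq:nu}
\log\nu(4e^\ell)=o(\sigma(\ell))\quad\text{as }\ell\to\infty.
\end{equation}
In what follows $X$ is taken large enough for all the estimates. For an admissible $x$ with $\ell=\ell(x)$ and $\rho=\rho(x)$ put
\[h(x)=\rho e^{-\sigma(\ell)}=\rho^{1-o(1)},\qquad \Theta(\rho)=\{T_m,\,b_m:0\le m\le\nu(4\rho)\}.\]
Call $y$ a \emph{child} of $x$ if
\[|y-b_{n(x)}|<e\rho,\qquad d(y)>h(x),\qquad \dist(\ell(y),\Theta(\rho))>h(x).\]
The children of $x$ form an open set by \eqref{eq:local}, and they are admissible by \eqref{eq:adm}. Every child $y$ satisfies
\begin{equation}\label{eq:child}
e^{\ell/2}\le\ell(y)\le e^{4\rho},\qquad \dist(\ell(y),\Theta(\rho))\le3\rho.
\end{equation}
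The lower bound holds because $\ell(y)\ge d(y)$. For the other two bounds we use Lemma~\ref{lem:basic} and $|x|\le\rho$. If $y<0$, then $|y|\le3\rho$, so $\ell(y)\le Ce^{3\rho}$, and $\ell(y)$ is within $3\rho$ of $T_{n(y)}\in\Theta(\rho)$. If $y\ge0$, then $\ell(y)=y\le Ce^{2\rho}$, and $y$ is within $3\rho$ of $b_{n(x)}\in\Theta(\rho)$.

We always have $\ell(x')=x'+T_m$ for some $m\le\nu(4\rho)$. So the values of $x'$ which are not children are covered by $O(\nu(4\rho)^2)$ intervals of length $2h(x)$. By \eqref{eq:nu},
\begin{equation}\label{eq:nochild}
\PP(x'\text{ is not a child of }x)\le e^{-\sigma(\ell)/2}.
\end{equation}

Call two admissible numbers $x_1,x_2$ \emph{separated} if
\[|\ell(x_1)-\ell(x_2)|\ge2\sigma\big(\max\{\ell(x_1),\ell(x_2)\}\big).\]
By \eqref{eq:local}, this implies $|x_1-x_2|>1$. We claim that if $x_1,x_2$ are separated and $y_i$ is a child of $x_i$, then $y_1,y_2$ are separated. Write $\rho_i=\rho(x_i)$ and assume that $\rho_1<\rho_2$. Then $3\rho_1\le h(x_2)/2$. By \eqref{eq:child}, $\ell(y_1)$ is within $3\rho_1$ of $\Theta(\rho_1)\subseteq\Theta(\rho_2)$, while $\ell(y_2)$ is at distance more than $h(x_2)$ from $\Theta(\rho_2)$. Therefore
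\[|\ell(y_1)-\ell(y_2)|\ge\tfrac12h(x_2)\ge2(4\rho_2)^\beta\ge2\sigma\big(\max\{\ell(y_1),\ell(y_2)\}\big).\]
The second inequality uses $\beta<1$, and the third one uses \eqref{eq:child}. This proves the claim.

Let $E$ be an invariant set of positive area. By Lemma~\ref{lem:dense} and \eqref{eq:sub}, there is an arbitrarily large $x>0$ with $\K(1-u_E)(x)<1/160$. So there are
\[x_1\in b_0+e^x\big[\tfrac14,\tfrac12\big],\qquad x_2\in b_0+e^x\big[\tfrac34,1\big]\]
with $u_E(x_i)>1/2$. These numbers are admissible and separated. Let $A_i$ consist of $x_i$, its children, their children, and so on.

By \eqref{eq:child}, every proper descendant $y$ of $x_1$ or $x_2$ has $\ell(y)\ge e^{x_1/2}\ge2x_2$. Hence it is separated from both $x_1$ and $x_2$. By the claim and induction on the smaller of the two generations, every point of $A_1$ is separated from every point of $A_2$. As $d>2$ and $\sigma\circ\ell>1$ on these sets, \eqref{eq:local} gives $\dist(A_1,A_2)\ge2$.

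Define $V_i=1/\log\ell$ on $A_i$ and $V_i=1$ elsewhere. For $y\in A_i$ with $\ell=\ell(y)$ we have $d(y)\ge\sqrt{|y|}\ge\sqrt{\log(\ell/C)}$. So \eqref{eq:child} and \eqref{eq:nochild} give
\[\K V_i(y)+C_0e^{-d(y)}\le\frac2\ell+e^{-\sigma(\ell)/2}+C_0e^{-\sqrt{\log(\ell/C)}}\le\frac1{\log\ell}.\]
By Lemma~\ref{lem:trap} we have $u_{G(A_i)}(x_i)>1/2$. Thus both invariant sets $E\cap G(A_i)$ have positive area. Their intersection is invariant, and it is null by \eqref{eq:disjoint}. Removing it finishes the proof.
\end{proof}

\subsection{Construction of parameters with a given speed}

A statement similar to the next lemma appears in \cite[Theorem 3]{CHW}. We include a short proof of the version we need.

\begin{lem}\label{lem:param}
Suppose that $\hat b_0\ge10$ and $\hat b_n\le\hat b_{n+1}\le e^{\hat b_n}$ for all $n\ge0$. Then there is $\kappa\in\C$ such that $|b_n-\hat b_n|\le1$ for all $n\ge0$.
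\end{lem}

\begin{proof}
Let $k_0=0$, and for $n\ge1$ choose $k_n\in\Z$ with $|2\pi k_n-e^{\hat b_{n-1}}|\le\pi$. Put
\[Q_n=\{z:|\Re z-\hat b_n|\le1,\ |\Im z-2\pi k_n|\le\pi\}.\]
If $z_0\in Q_0$ and $z_{n+1}\in Q_{n+1}$, then the imaginary part of $z_{n+1}-z_0$ is within $3\pi$ of $e^{\hat b_n}$, and its real part has modulus at most $e^{\hat b_n}$. Hence, with the principal logarithm,
\[(z_n)_{n\ge0}\longmapsto\big(\log(z_{n+1}-z_0)+2\pi ik_n\big)_{n\ge0}\]
is a continuous self-map of the compact convex set $\prod_nQ_n$. By the Schauder--Tychonoff theorem it has a fixed point. This point satisfies $z_{n+1}=e^{z_n}+z_0$, so we can take $\kappa=z_0$.
\end{proof}

Let $\psi$ be as in Subsection~\ref{subs:above}. The lemma applies to a sequence which is at first constant and then equal to $\log\psi(n+1)+1$, since $\alpha(\psi(n+1))-\alpha(\psi(n))\to0$. It gives a parameter with $\psi(n)\le r_n\le e^2\psi(n)$ for large $n$. In the same way we obtain one with $e^{-2}\psi(n)\le r_n\le\psi(n)$.

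\begin{proof}[Proof of Theorem~\ref{thm2}(c)]
Take an integer $m>1/\eps$, let $\Phi(t)=t-1+1/m$, and choose a parameter with $\psi(n)\le r_n\le e^2\psi(n)$ for large $n$. It has the required speed, and $f$ is transient by Theorem~\ref{thm1}(b). We show that $mt(x)$ is almost preserved modulo $1$. Let
\[A_*=\{x:d(x)\ge t(x),\ |b_{n(x)}|\le\rho(x)\}.\]

Suppose that $x\in A_*$ and that $t=t(x)$ is large, and put $\rho=\rho(x)$. Then $|x'|\le4\rho$. If $x'\ge0$, this gives $t(x')\le t+1+O(e^{-t})$. If $x'<0$, then $n(x')\le\rho-1$, so both $\ell(x')$ and $|b_{n(x')}|$ are at most $2+\log\psi(\rho)$. Hence
\[t(x')\le\Phi(t)+O(e^{-t}),\qquad \alpha(|b_{n(x')}|)\le\Phi(t)-1+O(e^{-t}).\]
Combine these bounds with Lemma~\ref{lem:level}. Outside an event of probability $O(e^{-t})$ we have $x'\in A_*$, and $t(x')$ is within $O(e^{-t})$ of $t+1$ or of $\Phi(t)$, according to the sign of $x'$.

Write $\|\cdot\|$ for the distance to the nearest integer. For a large $t_0$ and $i\in\{0,1\}$ put
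\[A_i=\big\{x\in A_*:t(x)\ge t_0,\ \|mt(x)-\tfrac i2\|\le\tfrac15\big\}.\]
Let $V_i(x)=t_0/t(x)+5\|mt(x)-\frac i2\|$ on $A_i$, and $V_i=1$ elsewhere. Then $V_i\le2$, and the defining expression is an upper bound for $V_i$ on all of $A_*$. Outside the exceptional event its second term changes by $O(e^{-t})$ in one step. Its first term is handled by \eqref{eq:drift} with $c=3$ and $\beta=1$, because $\Phi(t)\ge t-1+3/t$. So \eqref{eq:super} holds for large $t_0$.

We have $V_i(x)<1$ for large $x>0$ with $mt(x)-\frac i2\in\Z$. By Lemma~\ref{lem:trap}, both $G(A_0)$ and $G(A_1)$ have positive area. If $x\in A_0$ and $y\in A_1$, then $|t(x)-t(y)|\ge1/(10m)$. For large $t_0$ this forces $|x-y|\ge2$, by \eqref{eq:local}. Now \eqref{eq:disjoint} shows that $f$ is not ergodic.
\end{proof}

\subsection{Construction of an ergodic non-recurrent map}

It remains to prove Theorem~\ref{thm2}(b). We define the sequence $\hat b_n$ in stages, starting with one large number $\hat b_0$. Each stage consists of five jumps followed by a long constant block. The jumps narrow down the possible scales of the chain, and the block erases the remaining differences.

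Suppose that $\hat b_0,\dots,\hat b_{N-1}$ are defined and that $N\le\hat b_{N-1}$. Put $\tau=\alpha(\hat b_{N-1})$ and
\begin{gather*}
\hat b_N=\alpha^{-1}\big(\tau+\tfrac34\big),\qquad \hat b_{N+1}=\alpha^{-1}\big(\tau+\tfrac32\big),\qquad \hat b_{N+2}=q:=\alpha^{-1}\big(\tau+\tfrac94\big),\\
\hat b_{N+3}=e^{q-2\sqrt q},\qquad \hat b_{N+4}=p:=\exp\hat b_{N+3},\\
\hat b_{N+5}=\dots=\hat b_{N+4+L}=H:=\exp(p-3e^q),\qquad\text{where } L=\lceil\exp(4e^q)\rceil.
\end{gather*}
The next stage begins at the index $N+5+L\le2L\le H$, so the construction can be continued. The sequence satisfies the assumptions of Lemma~\ref{lem:param}. Let $f$ be a map given by that lemma. From now on all quantities depend on the stage, and limits are taken as the number of the stage tends to infinity.

For $N+5\le n<N+10+L$ we have
\[\log_4r_{n+1}\ge\log_3(H-1)=q-2\sqrt q+o(1),\qquad \log_2(n+1)\le\log_2(3L)=q+O(1).\]
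These ranges cover all large $n$, so $\Gamma(\lambda)\ge1$. In particular $\nu(y)\le y^{1/10}$ for large $y$, and $f$ is transient by Theorem~\ref{thm1}(b). Note also that
\begin{equation}\label{eq:T}
\alpha(T_N)=\tau+o(1),\qquad T_{N+j+1}\sim\hat b_{N+j}\quad\text{for }0\le j\le4.
\end{equation}

\begin{lem}\label{lem:erg}
For every invariant set $E$ of positive area,
\[m(E):=\frac1H\int_0^H\EE u_E(e^s\xi)\,ds\longrightarrow1.\]
\end{lem}

\begin{proof}
Let $u=u_E$. Call a scale $\rho\to\infty$, chosen at every late stage, \emph{full} if the mean value of $u$ on $[-\rho,\rho]$ tends to $1$. The density of $\xi$ is at least $1/20$ on $[-2,2]$, so \eqref{eq:sub} shows that
\begin{equation}\label{eq:full}
\text{if $u(y)\to1$, $d(y)\to\infty$ and $|b_{n(y)}|\le\rho(y)$, then $\rho(y)$ is full.}
\end{equation}
If $\rho$ is full, then each of the intervals $[\rho/2,\rho]$ and $[-\rho,-\rho/2]$ contains a point $y$ with $u(y)\to1$. Applying \eqref{eq:full} to these points gives two moves.
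\begin{enumerate}
\item[(R)] If $\rho$ is full, then there is a full scale $\tilde\rho$ with $\alpha(\tilde\rho)=\alpha(\rho)+1+o(1)$.
\item[(L)] Suppose that $\rho$ is full and that $n\ge N$ satisfies $T_{n-1}=o(\rho)$, $\rho=o(b_{n-1})$ and $b_n\le e^{b_{n-1}-\rho}$. Then there is a full scale $\tilde\rho\in[e^{b_{n-1}-\rho},e^{b_{n-1}}]$.
\end{enumerate}

First we find a full scale at a bounded distance below the stage. Let $x$ be admissible. By Lemma~\ref{lem:basic} and the bound on $\nu$, the probability that $d(x')\le\rho(x)^{2/3}$ is at most $\rho(x)^{-1/5}\le e^{-\sqrt{|x|}/5}$. By \eqref{eq:sub}, \eqref{eq:adm} and Lemma~\ref{lem:basic}, there is an admissible $y$ with
\[u(y)\ge u(x)-1/|x|,\qquad 2|x|\le|y|\le\exp_3|x|.\]
Iterate this step, starting from the points given by Lemma~\ref{lem:dense}. For every $\eps>0$ we get a sequence of admissible points with $u\ge1-\eps$, along which $\alpha(|\cdot|)$ tends to infinity with increments at most $3$. So at every late stage we can choose an admissible $x$ with $\alpha(|x|)\in[\tau-7,\tau-4]$, in such a way that $u(x)\to1$.

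By \eqref{eq:sub}, among the values of $x'$ with $1\le\xi\le2$ there is $y$ with $u(y)\to1$. It satisfies $|x|\le y\le\exp_3|x|$. By \eqref{eq:full} the scale $e^y$ is full, and $\alpha(e^y)\in[\tau-6,\tau]$.

The set $[0.1,0.6]\cup[1.6,2.1]$ meets every residue class modulo $1$. So after at most nine moves (R) we have a full scale $\rho$ such that $\alpha(\rho)-\tau$ is within $o(1)$ of this set. The number of moves and the interval reached may depend on the stage, but there are finitely many cases, and we treat the corresponding subsequences separately. We now apply (L) up to three times. Its assumptions follow each time from \eqref{eq:T}, \eqref{eq:alpha} and the definition of $\hat b_n$.

If $\alpha(\rho)-\tau$ is near $[0.1,0.6]$, we use (L) with $n=N+1$. The new scale satisfies $\alpha(\tilde\rho)=\tau+\frac74+o(1)$. Hence we may assume that $\alpha(\rho)-\tau$ is near $[1.6,2.1]$.

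Then $T_{N+2}=o(\rho)$ and $\rho\le\sqrt q$. So (L) with $n=N+3$ gives a full scale in
\[\big[e^{q-1-\sqrt q},\,e^{q+1}\big].\]
This scale is much larger than $T_{N+4}\sim e^{q-2\sqrt q}$ and much smaller than $p$. Since $e<3$, we can use (L) with $n=N+5$. We obtain a full scale
\[\rho\in\big[\exp(p-1-e^{q+1}),\,\exp(p+1)\big].\]

For this scale $T_{N+5}=o(\rho)$, $H=o(\rho)$ and $\rho=o(LH)$. Thus, up to a set of length $o(\rho)$, the interval $[-\rho,0]$ is a union of intervals $I_n$ with $N+6\le n\le N+4+L$. We can therefore choose one of them so that $\bar u_n\to1$. Both $b_{n-1}$ and $b_n$ are within $1$ of $H$, so \eqref{eq:mean} and \eqref{eq:shift} give
\[\bar u_n\le m(E)+\frac CH+\frac CH\int_0^H\min\{1,He^{-s}\}\,ds=m(E)+O\Big(\frac{\log H}H\Big).\]
Hence $m(E)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
For every invariant set $E$ we have $m(E)+m(\C\setminus E)=1$ at each stage. By Lemma~\ref{lem:erg}, $E$ and its complement cannot both have positive area. So $f$ is ergodic. We have seen that $f$ is transient and that $\Gamma(\lambda)\ge1$. Finally, Theorem~\ref{thm2}(a) shows that $\Gamma(\lambda)=1$.
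\end{proof}

\end{document}
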